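\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HP}{H_{\rm P}}

\title{Optimal spreading exponents for 2-D magnetic quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

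\begin{document}

\begin{abstract}
We study the spreading of finite energy states under $H=H_0+W$, where $H_0$ is a planar magnetic Schr\"odinger operator with radial flux of order $r^\sigma$, $\sigma>1$, and $W$ is smooth in the angle. If the non-radial part of $W$ is $O(|x|^{-p})$, $p\ge0$, the radius grows at most like $t^{1/(\sigma+p)+\ve}$. For $\sigma\le2$ this exponent is attained, for every $p$ and every moment. For regular fields with $1<\sigma<2$ and $W=O(|x|^{-p})$ we find a sharp transition at $p=2-\sigma$. Above it the spectral measures are zero-dimensional, and the growth is at most a power of $\ln t$ when $W$ is analytic in the angle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A magnetic field that does not decay too quickly keeps a charged particle in the plane close to its starting point. An electric field may undo this confinement by making the orbit drift. For a quantum particle with Hamiltonian $H$ and state $\vp(t)=e^{-itH}\vp$, the outcome is recorded by the moments
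\[
X_\nu(t)=\la\vp(t),|x|^\nu\vp(t)\ra,\qquad \nu>0 .
\]
Continuity of the spectral measure of $\vp$ gives lower bounds on these moments \cite{Last}. The spectral type says little about upper bounds, since even point spectrum is compatible with almost ballistic growth \cite{RJLS}.

The example to keep in mind is the magnetic Schr\"odinger operator $H_0$ with flux $\Phi(r)=r^\sigma$, that is, with field $B(r)=\sigma r^{\sigma-2}$. For $1<\sigma<2$ it has dense point spectrum \cite{MS}. C\'ardenas, Hundertmark, Stockmeyer and Wugalter \cite[Theorem 1.8]{CHSW} considered $H=H_0+W$ with a non-radial potential $W$, analytic in the angle. For finite energy states they proved
\[
X_\nu(t)\lesssim t^{\nu/(p-\sigma)}\qquad\text{if } W=O(|x|^{-p}),\quad p>\sigma,\quad \nu<p-\sigma .
\]
They obtained logarithmic bounds when $W$ decays like a stretched exponential, and left the spectral type of $H$ open. Their method was carried over to Dirac operators in \cite{CPS}. We know of no better bounds for these systems.

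Here we determine the optimal exponent for this example, for all $\sigma>1$, $p\ge0$ and $\nu>0$. For $1<\sigma<2$ and $W=O(|x|^{-p})$, the worst possible growth of the radius is $t^{1/(\sigma+p)+o(1)}$ if $p\le2-\sigma$. If $p>2-\sigma$ and $W$ is analytic in the angle, the growth is at most $(\ln t)^{1/(2\sigma-2)}$. In particular, it is at most logarithmic in the whole range $p>\sigma$ mentioned above. If only the non-radial part of $W$ is required to decay, the optimal exponent is $1/(\sigma+p)$ for every $p$.

Two mechanisms are responsible. At radius $R$ the angular momentum is about $R^\sigma$ and the torque is at most $R^{-p}$, so reaching $R$ takes a time $R^{\sigma+p}$. On the other hand, the local Landau levels are about $R^{\sigma-2}$ apart and move slowly with the angular momentum. Any given energy therefore lies in a gap for about $R^{2\sigma-2}$ consecutive angular momenta. If $W$ is smaller than the gap, the particle has to tunnel through this barrier.

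From \cite{CHSW} we take the strategy of controlling the position by the angular momentum through tunnelling estimates. Our weighted estimates are variants of Agmon's method \cite{Agmon}; see \cite{Gr} for spectral projections. Commutator bounds, gap conditions and the separation of resonant sites are familiar from the study of energy growth in driven systems \cite{Nenciu,Bourgain,DLS,Wang,MR}, and barriers were used to exclude absolutely continuous spectrum in \cite{SS}. The lower bound combines the zero modes of Aharonov and Casher \cite{AC} with the classical guiding centre expansion \cite{Northrop}.

{\it Plan of the paper}: The model and the results are stated next. In Section~\ref{s:dyn} we derive the upper bounds from three tunnelling estimates. Section~\ref{s:decay} contains two general decay lemmas, which we apply in Section~\ref{s:tun} to prove these estimates. Section~\ref{s:ex} gives the lower bound. Auxiliary inequalities are collected in the appendix.

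\subsection{The model and main results}

Let $(r,\theta)$ be polar coordinates and let $\Phi\in L^2_{\rm loc}([0,\infty),dr/r)$ be real. Put $\mathbf A=\Phi(r)r^{-2}(-x_2,x_1)$, and let $H_0$ be the operator in $L^2(\R^2)$ with quadratic form $\|(-i\nabla-\mathbf A)\psi\|^2$. We write $J=-i\partial_\theta$ and $\psi=(2\pi)^{-1/2}\sum_j\psi_j(r)e^{ij\theta}$. Then $H_0=\bigoplus_{j\in\Z}h_j$, where $h_j$ acts in $L^2(\R^+,r\,dr)$ and has the form
\[
\|u'\|^2+\la u,V_ju\ra,\qquad V_j(r)=r^{-2}(\Phi(r)-j)^2;
\]
see \cite[Appendix A]{CHSW}. The perturbation is a real potential $W=\sum_mW_m(r)e^{im\theta}$, with non-symmetric part $W_{\rm ns}=W-W_0$. We use $\la y\ra=(1+y^2)^{1/2}$.

\begin{condition}\label{c1}
There is a radial function $v\ge1$ in $L^2(\R^2)+L^\infty(\R^2)$ such that $|W_m|\le C_N\la m\ra^{-N}v$ for all $m\in\Z$ and $N\in\N$.
\end{condition}

We call $W$ \emph{$\zeta$-Gevrey}, $0<\zeta\le1$, if $|W_m|\le Ce^{-a|m|^\zeta}v$ for some $a>0$. This stronger assumption is the one made in \cite{CHSW}, and $\zeta=1$ means analyticity in $\theta$. By the diamagnetic inequality \cite{AHS}, $v$ is infinitesimally $H_0$-bounded. Hence $H=H_0+W$ is self-adjoint on $\mathcal D(H_0)$ and bounded below.

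\begin{condition}\label{c2}
There are $\lambda_->0$ and $\sigma_->1$ with $|\Phi(r)|\ge\lambda_-r^{\sigma_-}$ for large $r$.
\end{condition}

\begin{condition}\label{c3}
There are $\lambda_+$ and $\sigma_+>1$ with $|\Phi(r)|\le\lambda_+(1+r^{\sigma_+})$ for all $r$.
\end{condition}

When Condition~\ref{c3} is not assumed, we set $\sigma_+=\infty$.

\begin{condition}\label{c4}
$\Phi$ is bounded on bounded sets. For large $r$ it is $C^2$, and the field $B=\Phi'/r$ satisfies $B\asymp r^{\sigma-2}$ and $-B'\asymp r^{\sigma-3}$, where $1<\sigma<2$.
\end{condition}

Condition~\ref{c4} implies Conditions~\ref{c2} and~\ref{c3} with $\sigma_\pm=\sigma$. Throughout, $I$ is a compact interval and $E_I(H)$ is its spectral projection.

\begin{theorem}[Power law bounds]\label{t:power}
Assume Conditions~\ref{c1} and~\ref{c2}, and let $W_{\rm ns}=O(|x|^{-p})$ at infinity with $p\ge0$. Put $\sigma_*=\min\{\sigma_+,2\}$ and let
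\[
\gamma>\frac{\sigma_*}{\sigma_-(\sigma_*+p)} .
\]
For every $\nu>0$ there is $C$ such that, for all $\vp\in\Ran E_I(H)$,
\begin{equation}\label{main}
X_\nu(t)\le C\big(\la\vp,|J|^{\nu/\sigma_-}\vp\ra+t^{\gamma\nu}\|\vp\|^2\big),\qquad t\ge2 .
\end{equation}
If Condition~\ref{c3} holds and $\partial_\theta^NW=O(|x|^{-p})$ for each $N\ge1$, then \eqref{main} also holds with $\gamma=\sigma_+/(\sigma_-(\sigma_++p))$.
\end{theorem}

\begin{theorem}[Logarithmic bounds]\label{t:log}
Assume Condition~\ref{c1} and one of the following.
\begin{enumerate}
\item[(a)] Condition~\ref{c4} holds and $W=O(|x|^{-p})$ with $p>2-\sigma$. Put $\kappa=2\sigma-2$.
\item[(b)] Condition~\ref{c2} holds with $\sigma_-=\sigma>2$. Put $\kappa=\sigma-2$.
\end{enumerate}
Then \eqref{main} holds for all $\gamma,\nu>0$, and every spectral measure of $H$ is carried by a set of Hausdorff dimension zero. If $W$ is $\zeta$-Gevrey, then for every $\nu>0$ there is $C$ such that, for all $\vp\in\Ran E_I(H)$,
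\[
X_\nu(t)\le C\big(\la\vp,|J|^{\nu/\sigma}\vp\ra+(\ln t)^{\nu/(\zeta\kappa)}\|\vp\|^2\big),\qquad t\ge2 .
\]
\end{theorem}

Call a state \emph{regular} if it is non-zero, has bounded energy support, and lies in $\mathcal D(J^N)$ for all $N$.

\begin{theorem}[Optimality]\label{t:opt}
Let $\Phi=r^\sigma$ with $1<\sigma\le2$, and let $p\ge0$. There is a smooth function $0\le w(r)\le C\la r\ra^{-p}$ such that, for $W=-B(r)-w(r)\sin\theta$, some regular state satisfies
\[
\limsup_{t\to\infty}\frac{\ln X_\nu(t)}{\ln t}=\frac{\nu}{\sigma+p}\qquad\text{for all }\nu>0 .
\]
\end{theorem}

The three theorems combine as follows.

\begin{corollary}[The exact exponent]\label{cor}
Let $\Phi=r^\sigma$, $p\ge0$ and $\nu>0$. Let $\Gamma$ be the supremum of $\limsup_{t\to\infty}\ln X_\nu(t)/(\nu\ln t)$ over all regular states and over one of the following classes of potentials satisfying Condition~\ref{c1}.
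\begin{enumerate}
\item[(i)] For the class $W_{\rm ns}=O(|x|^{-p})$, we have $\Gamma=1/(\sigma+p)$ if $1<\sigma\le2$, and $\Gamma=0$ if $\sigma>2$.
\item[(ii)] For the class $W=O(|x|^{-p})$ and $1<\sigma<2$, we have $\Gamma=1/(\sigma+p)$ if $p\le2-\sigma$, and $\Gamma=0$ if $p>2-\sigma$.
\end{enumerate}
The same values are obtained for potentials analytic in $\theta$.
\end{corollary}

\begin{remarks}
(i) In \cite[Theorem 1.8(i)]{CHSW} the exponent is $\gamma=\sigma_+/(\sigma_-(p-\sigma_+/\zeta))$. It requires Gevrey regularity, Condition~\ref{c3}, $p>\sigma_+/\zeta$ and $\gamma\nu<1$. Theorem~\ref{t:power} needs none of these and always gives a smaller exponent.

(ii) The power of $|J|$ in \eqref{main} cannot be lowered, as one sees from the ground states of $h_j$ for $W=0$ and $\Phi=r^\sigma$, $\sigma\le 2$. The extra factor $\zeta$ in this power in the arXiv version of \cite{CHSW} should therefore be omitted.

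(iii) In Corollary~\ref{cor}(ii) the exponent jumps from $1/2$ to $0$ at $p=2-\sigma$. So the decay hypothesis in Theorem~\ref{t:log}(a) is sharp.

(iv) Two questions remain open. We do not prove that Theorem~\ref{t:power} is optimal when $\sigma_-<\sigma_+$. We also prove no lower bound in the setting of Theorem~\ref{t:log}, so the best power of $\ln t$ is not determined. For very rapidly decaying $W_{\rm ns}$, the power in \cite[Theorem 1.8(ii)]{CHSW} can be smaller than ours.
\end{remarks}

\section{From tunnelling to bounds on the moments}\label{s:dyn}

Below, $c$ and $C$ are positive constants that do not depend on the state, on $t$, or on the scales $T$ and $M$. A function of $(r,j)$ acts on $\psi_j(r)$ by multiplication. The following estimates are proved in Section~\ref{s:tun}.

\begin{proposition}\label{p:tun}
Assume Conditions~\ref{c1} and~\ref{c2}, and let $N>0$.
\begin{enumerate}
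\item[(i)] {\rm(Exterior estimate.)} There is $C$ such that, for $\psi\in\Ran E_I(H)$,
\[
\|(r-C\la J\ra^{1/\sigma_-})_+^N\psi\|\le C\|\psi\| .
\]
\item[(ii)] {\rm(Interior estimate.)} Let $s=\sigma_+<\infty$, or let $s>2$ be arbitrary. There are a set $G\subset\N$ of density one, constants $c_0,N'>0$ and a function $\Theta(r,j)\ge1$ such that $\|v^{1/2}\Theta\psi\|\le C\|\psi\|$ on $\Ran E_I(H)$, and
\[
l^N\le C\big(1+\big||j|-l\big|\big)^{N'}\Theta(r,j)\qquad\text{for } l\in G,\ r\le c_0l^{1/s},\ j\in\Z .
\]
\item[(iii)] {\rm(Barriers.)} Assume (a) or (b) of Theorem~\ref{t:log}. Put $\delta=M^{1-2/\sigma}$ in case (a) and $\delta=1$ in case (b). Let $\mu(y)=(1+y)^N$ or, if $W$ is $\zeta$-Gevrey, let $\mu(y)=e^{a'y^\zeta}$ with $a'>0$ small. For all large $M$ and all $E\in I$ there is $j_*\in[M,2M]$ such that
\[
\Big|\frac d{dt}\big\|\1(|J|>j_*)\psi(t)\big\|^2\Big|\le\frac{C\|\psi\|^2}{\mu(cM^{\kappa/\sigma})}
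\qquad\text{for }\psi\in\Ran E_{[E-c\delta,E+c\delta]}(H).
\]
\end{enumerate}
\end{proposition}

Part (i) gives the bound, used also in \cite{CHSW},
\begin{equation}\label{xJ}
X_\nu(t)\le C\big(\|\vp\|^2+\la\vp(t),|J|^{\beta}\vp(t)\ra\big),\qquad\beta:=\nu/\sigma_- .
\end{equation}
If $f$ is bounded and real, then $f(J)$ commutes with $H_0$. Hence finite energy solutions satisfy
\begin{equation}\label{heis}
\Big|\frac d{dt}\la\psi(t),f(J)\psi(t)\ra\Big|\le\sum_{j,k}|f(j)-f(k)|\int|W_{j-k}|\,|\psi_j(t)|\,|\psi_k(t)|\,r\,dr .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:power}]
For the last assertion take $s=\sigma_+$ and $\alpha=p/s$. For the first one take $s=\sigma_+$ if $\sigma_+\le2$, and $s$ slightly larger than $2$ otherwise; then take $\alpha>-1$ slightly smaller than $p/s$. In either case we can arrange that $\gamma\ge1/(\sigma_-(1+\alpha))$. Apply Proposition~\ref{p:tun}(ii) with $N=\beta+1+\alpha$.

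For every $K$ we have
\begin{equation}\label{Wm}
|W_m(r)|\le C_K|m|^{-K}\big(l^{-\alpha}+l^{-K}v(r)\big),\qquad m\ne0,\ l\ge1,\ r\ge c_0l^{1/s}.
\end{equation}
Indeed, bounded $l$ are covered by Condition~\ref{c1}. For large $l$ and $\alpha=p/s$, integrate by parts in $\theta$. For large $l$ and $\alpha<p/s$, use $|W_m|\le Cr^{-p}$ when $|m|^K\le l^{p/s-\alpha}$. For the remaining $m$, the number $l$ is bounded by a power of $|m|$, and Condition~\ref{c1} applies.

Let $n(j)=\#\{l\in G:l\le|j|\}$. For $1\le T\le M$ put
\[
\hat n(j)=\min\{\max\{n(j),T\},M\},\qquad f(j)=\hat n(j)^\beta .
\]
Suppose that $f(j)>f(k)$. Put $m=|j-k|$, and let $l$ be the largest element of $G$ with $l\le|j|$. Then $|k|<l$, so $|j|-l<m$. Also $l\ge n(l)=n(j)>T$. Moreover,
\[
\hat n(j)-\hat n(k)\le m,\qquad \hat n(k)\ge\frac{n(j)}{1+m}\ge\frac{cl}{m}.
\]
By the mean value theorem,
\[
f(j)-f(k)\le\min\Big\{l^\beta,\ Cl^{-1}m^{2+\beta/2}\sqrt{f(j)f(k)}\Big\}.
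\]
For $r\ge c_0l^{1/s}$ we combine this with \eqref{Wm}, taking $K$ large. For $r<c_0l^{1/s}$ we combine it with Condition~\ref{c1} and with $l^\beta\le Cl^{-1-\alpha}m^{N'}\Theta(r,j)$. Since $l>T$, we find for all $r$ and all $j\neq k$ that
\[
|f(j)-f(k)|\,|W_{j-k}(r)|\le\frac{CT^{-1-\alpha}}{|j-k|^{2}}\Big(\sqrt{f(j)f(k)}+v(r)\Theta(r,j)\Theta(r,k)\Big).
\]

Let $y(t)=\la\vp(t),f(J)\vp(t)\ra$, and note that $y\ge\|\vp\|^2$. By \eqref{heis} and Young's inequality,
\[
|y'|\le CT^{-1-\alpha}\big(y+\|v^{1/2}\Theta\vp(t)\|^2\big)\le CT^{-1-\alpha}y .
\]
Given $t$, choose $T=t^{1/(1+\alpha)}$. Gronwall's inequality yields
\[
y(t)\le Cy(0)\le C\big(T^\beta\|\vp\|^2+\la\vp,|J|^\beta\vp\ra\big).
\]
Now let $M\to\infty$, and use $|j|\le C(1+n(j))$ and \eqref{xJ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:log}]
Let $\|\vp\|=1$, and choose $g\in C_0^\infty(\R;[0,1])$ equal to $1$ on $I$. We apply Proposition~\ref{p:tun}(iii) on an interval containing $\operatorname{supp}g$. Write $g$ as a sum of $O(1/\delta)$ functions $g_n$, each supported in an interval of length $2c\delta$, with $|g_n^{(k)}|\le C_k\delta^{-k}$. Both $1/\delta\le M$ and $M\delta\ge M^c$ hold. Hence Lemma~\ref{l:local} gives, for every $K$,
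\[
\|\1(|J|>M)\,g_n(H)\,\1(|J|\le M/2)\|\le C_KM^{-K}.
\]
Put $\tau_M=\mu(cM^{\kappa/\sigma})^{1/2}$. By choosing $N$ large we have $\tau_M\ge M^{2K}$ for large $M$. In the Gevrey case this is automatic, and $\tau_M=\exp(cM^{\zeta\kappa/\sigma})$.

Apply Proposition~\ref{p:tun}(iii) to $\psi=g_n(H)\1(|J|\le M/2)\vp$ and integrate in time. For $0\le t\le\tau_M$ we get
\[
\|\1(|J|>2M)\psi(t)\|^2\le C_KM^{-2K}+C\tau_M^{-1}\le C_KM^{-2K}.
\]
The sum of these vectors $\psi$ differs from $\vp=g(H)\vp$ by $g(H)\1(|J|>M/2)\vp$. Therefore
\begin{equation}\label{conf}
\|\1(|J|>2M)\vp(t)\|\le\|\1(|J|>M/2)\vp\|+C_KM^{1-K},\qquad0\le t\le\tau_M .
\end{equation}

For given $t\ge2$, this holds for all $M\ge M(t)$. Here $M(t)=Ct^{1/(2K)}$ in general, and $M(t)=C(\ln t)^{\sigma/(\zeta\kappa)}$ in the Gevrey case. Take $K>\beta+1$, square \eqref{conf}, multiply by $M^{\beta-1}$ and integrate over $M\ge M(t)$. The result is
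\[
\la\vp(t),|J|^\beta\vp(t)\ra\le C\big(\la\vp,|J|^\beta\vp\ra+M(t)^\beta\big).
\]
As $K$ is arbitrary, both moment bounds follow from \eqref{xJ}.

For the spectral statement we use two facts from \cite[Sections 3 and 5]{Last}. Let $0<\alpha\le1$. First, the vectors whose spectral measure gives mass $O(|\Delta|^\alpha)$ to intervals $\Delta$ are dense in the subspace of vectors whose spectral measure does not charge sets of $\alpha$-dimensional Hausdorff measure zero. Second, every such vector $\vp$ satisfies
\[
\frac1T\int_0^T\|Y\vp(t)\|^2dt\le C\|Y\|_{\rm HS}^2\,T^{-\alpha}
\]
for Hilbert--Schmidt operators $Y$.

Suppose that a normalized vector of this kind exists. We may assume that it lies in $\Ran E_I(H)$ for some $I$. Take $Y=\1(r\le C_1M^{1/\sigma})E_I(H)$. Since $(H_0+1)E_I(H)$ is bounded, the diamagnetic inequality gives $\|Y\|_{\rm HS}\le CM^{1/\sigma}$. If $C_1$ and $M$ are large, then \eqref{conf} and Proposition~\ref{p:tun}(i) give $\|Y\vp(t)\|\ge1/2$ for $t\le M^{2K}$. With $T=M^{2K}$ and $K\alpha>1$ this is a contradiction. So for every $\alpha>0$, each spectral measure is carried by a set of $\alpha$-dimensional measure zero. Intersecting these sets for $\alpha=1/n$ finishes the proof.
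\end{proof}

\section{Decay of the energy projections}\label{s:decay}

In this section only Condition~\ref{c1} is assumed. Both lemmas use the fact that $H$ maps the range of a spectral projection into itself. An Agmon estimate can therefore be closed by taking a supremum over this range.

Call a measurable set $\Omega\subset\R^+\times\Z$ \emph{$\Lambda$-forbidden} if
\[
\Leb\{r:(r,j)\in\Omega,\ V_j(r)<\Lambda\}\le\Lambda^{-2}\qquad\text{for all }j .
\]
Let $d_\Omega(r,j)=\inf\{|r-r'|+|j-j'|:(r',j')\notin\Omega\}$.

\begin{lemma}\label{l:agmon}
For every $N\in\N$ there are $\Lambda_N\ge4$ and $C$ such that, for every $\Lambda_N$-forbidden set $\Omega$,
\[
\|v^{1/2}(1+d_\Omega)^N\psi\|\le C\|\psi\|,\qquad\psi\in\Ran E_I(H).
\]
\end{lemma}

\begin{proof}
Let $\omega=(1+\min\{d_\Omega,n\}/N)^N$ with $n\in\N$. This weight is bounded and Lipschitz in $r$, so it preserves the form domain. It equals $1$ outside $\Omega$, and
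\[
|\partial_r\omega|\le\omega,\qquad\omega(r,j)\le(1+|j-k|)^N\omega(r,k).
\]
Let $\psi\in\Ran E_I(H)$ be normalized and let $V=(V_j)_{j\in\Z}$. Then
\[
\re\la\omega^2\psi,H\psi\ra=\|\partial_r(\omega\psi)\|^2-\|(\partial_r\omega)\psi\|^2+\|V^{1/2}\omega\psi\|^2+\re\la\omega^2\psi,W\psi\ra .
\]
By \eqref{young} and \eqref{sob}, the last term is at most $\frac14\|\partial_r(\omega\psi)\|^2+C\|\omega\psi\|^2$ in modulus. If $\Omega$ is $\Lambda$-forbidden, \eqref{forb} now gives
\begin{equation}\label{ag}
\re\la\omega^2\psi,H\psi\ra\ge\tfrac12\|\partial_r(\omega\psi)\|^2+(\Lambda-C_N)\|\omega\psi\|^2-\Lambda ,
\end{equation}
where $C_N$ does not depend on $n$, $\Lambda$ or $\Omega$.

Put $S=\|\omega E_I(H)\|<\infty$ and $E_1=\max_{E\in I}|E|$. The left side of \eqref{ag} is at most $\|\omega\psi\|\|\omega H\psi\|\le E_1S^2$. Choose $\Lambda=\Lambda_N=C_N+E_1+4$ and take the supremum over $\psi$. This gives $S^2\le\Lambda_N$. Then \eqref{ag} bounds $\|\partial_r(\omega\psi)\|$, and \eqref{sob} bounds $\|v^{1/2}\omega\psi\|$. Finally, let $n\to\infty$.
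\end{proof}

Next let $\mu:[0,\infty)\to[1,\infty)$ be non-decreasing, with $\mu(0)=1$ and $\mu(y+y')\le\mu(y)\mu(y')$. Assume that
\[
b(r):=\sum_m\mu(|m|)|W_m(r)|\le Cv(r).
\]

\begin{lemma}\label{l:barrier}
Let $E\in I$, $0<\delta_0\le1$ and $j_*,L>0$. Suppose that, as forms,
\begin{equation}\label{bar}
|h_j-E|\ge4\delta_0\quad\text{and}\quad b\le\tfrac14|h_j-E|\qquad\text{whenever }\big||j|-j_*\big|\le L .
\end{equation}
Then every $\psi\in\Ran E_{[E-\delta_0,E+\delta_0]}(H)$ satisfies
\[
\Big|\frac d{dt}\|\1(|J|>j_*)\psi(t)\|^2\Big|\le\frac{C}{\mu(L)}\|\psi\|^2,
\]
with $C$ independent of $E$, $\delta_0$, $j_*$ and $L$.
\end{lemma}

\begin{proof}
Let $\Xi=\{j:||j|-j_*|\le L\}$ and $\omega_j=\mu\big((L-||j|-j_*|)_+\big)$. Then $\omega_j=1$ outside $\Xi$, and $\omega_j\le\mu(|j-k|)\omega_k$. Define
\[
\mathcal N(\psi)^2=\sum_{j\in\Xi}\omega_j^2\,\big\||h_j-E|^{1/2}\psi_j\big\|^2 .
\]
Let $S<\infty$ be the supremum of $\mathcal N$ over the unit vectors of the spectral subspace. For such a vector, $\|b^{1/2}\psi\|\le C_0$ with a uniform constant $C_0$. Hence, by \eqref{bar},
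\begin{equation}\label{bw}
\|b^{1/2}\omega\psi\|\le S/2+C_0 .
\end{equation}

Put $\phi_j=\omega_j^2\operatorname{sgn}(h_j-E)\psi_j$ for $j\in\Xi$, and $\phi_j=0$ otherwise. Then
\[
\mathcal N(\psi)^2=\la\phi,(H-E)\psi\ra-\la\phi,W\psi\ra .
\]
The vector $(H-E)\psi$ lies in the same spectral subspace and has norm at most $\delta_0$. So the first term is bounded by
\[
(4\delta_0)^{-1}\mathcal N(\psi)\,\mathcal N((H-E)\psi)\le S^2/4 .
\]
By \eqref{young}, \eqref{bar} and \eqref{bw}, the second term is bounded by
\[
\|b^{1/2}\omega^{-1}\phi\|\,\|b^{1/2}\omega\psi\|\le(S/2)(S/2+C_0).
\]
Taking the supremum over $\psi$, we obtain $S\le C_0$.

If $|k|\le j_*<|j|$, then $||j|-j_*|\le|j-k|$, and so $\mu(L)\le\mu(|j-k|)\,\omega_j\omega_k$. By \eqref{heis} and \eqref{young}, the derivative in the lemma is therefore at most $\mu(L)^{-1}\|b^{1/2}\omega\psi(t)\|^2$. Now use \eqref{bw}.
\end{proof}

\section{Forbidden regions and barriers}\label{s:tun}

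\begin{proof}[Proof of Proposition~\ref{p:tun}(i)]
We may take $N\in\N$. Let $\Omega=\{r\ge C_1\la j\ra^{1/\sigma_-}\}$ with $C_1$ large. On $\Omega$ we have $|\Phi|\ge2|j|$, so $V_j\ge\frac14\lambda_-^2r^{2\sigma_--2}\ge\Lambda_N$. The function $\la j\ra^{1/\sigma_-}$ is $1$-Lipschitz, whence $(r-C_1\la j\ra^{1/\sigma_-})_+\le C_1d_\Omega(r,j)$. Apply Lemma~\ref{l:agmon}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tun}(ii)]
We find $\ve>0$ such that, for every $\Lambda$, there are a $\Lambda$-forbidden set $\Omega$, a set $G$ of density one and constants $c,c_0>0$ with
\begin{equation}\label{dist}
d_\Omega(r,\pm l)\ge cl^\ve\qquad\text{for }l\in G,\ r\le c_0l^{1/s}.
\end{equation}
This is enough. Indeed, \eqref{dist} implies $cl^\ve\le(1+d_\Omega(r,j))(1+||j|-l|)$. So we may take an integer $N'\ge N/\ve$, $\Lambda=\Lambda_{N'}$ and $\Theta=(1+d_\Omega)^{N'}$.

Let first $s=\sigma_+$. Put $\Omega=\{|j|\ge j_0,\ r\le4c_0|j|^{1/s}\}$ with $c_0$ small and $j_0$ large. On $\Omega$ we have $|\Phi|\le|j|/2$, so $V_j\ge j^2/(4r^2)\ge\Lambda$. Then \eqref{dist} holds with $\ve=1/s$ and $G=\{l\ge2j_0\}$.

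Now let $s>2$. Call $j$ exceptional if $\Leb\{r\le|j|^{1/s}:V_j(r)<\Lambda\}>\Lambda^{-2}$. By \eqref{count}, only $O(n^{2/s})$ exceptional $j$ satisfy $|j|\le n$. The set
\[
\Omega=\{(r,j):j\text{ is not exceptional},\ r\le|j|^{1/s}\}
\]
is $\Lambda$-forbidden. Fix $0<\ve<\min\{1/s,1-2/s\}$. Let $G$ consist of those $l$ for which $||j|-l|>l^\ve$ for all exceptional $j$. It omits $O(n^{2/s+\ve})=o(n)$ integers up to $n$. A point $(r',j')\notin\Omega$ has $j'$ exceptional, or $|j'|\le l/2$, or $r'\ge l^{1/s}/2$. Hence \eqref{dist} holds with $c=c_0=1/4$.
\end{proof}

The barriers in case (a) come from the next lemma.

\begin{lemma}\label{l:gap}
Assume Condition~\ref{c4} and put $\delta=M^{1-2/\sigma}$. There is $c>0$ such that, for all large $M$ and all $E\in I$, some interval $\mathcal J\subset[M,2M]$ of length at least $cM\delta$ satisfies
\[
\operatorname{dist}(E,\operatorname{spec}h_j)\ge c\delta\qquad\text{whenever }|j|\in\mathcal J .
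\]
\end{lemma}

\begin{proof}
Put $R=M^{1/\sigma}$, so that $\delta=R^{\sigma-2}$. For $j\le-M$ we have $V_j\ge cR^{2\sigma-2}$ everywhere. So only positive $j$ matter.

{\it Step 1: A comparison operator.}
For real $j\in[M,2M]$ define $r_j$ by $\Phi(r_j)=j$. Then $r_j\asymp R$ and $dr_j/dj\asymp R/M$. We have $V_j(r_j+y)=y^2F(r_j,y)^2$, where
\[
F(\varrho,y)=\int_0^1\frac{\varrho+\tau y}{\varrho+y}\,B(\varrho+\tau y)\,d\tau .
\]
Differentiation gives
\[
\partial_\varrho F=\int_0^1\Big[\frac{(1-\tau)y}{(\varrho+y)^2}B(\varrho+\tau y)+\frac{\varrho+\tau y}{\varrho+y}B'(\varrho+\tau y)\Big]d\tau .
\]
Fix a small $\eta>0$. For $r_M\le\varrho\le r_{2M}$ and $|y|\le\eta R$, Condition~\ref{c4} yields
\[
F\asymp\delta,\qquad|\partial_yF|\le C\delta/R,\qquad\partial_\varrho F\le-c\delta/R .
\]
Extend $F$ continuously to all $y\in\R$, making it independent of $y$ on each of the half-lines $\pm y\ge\eta R$. Put $U_j(y)=y^2F(r_j,y)^2$. For $M\le j\le k\le2M$ and $\tau\ge0$ we then have
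\[
U_j(y)\ge c\delta^2y^2,\qquad U_k\le e^{-c(k-j)/M}U_j,\qquad U_j(e^\tau y)\le e^{C\tau}U_j(y).
\]

Let $\lambda_n(j)$, $n\ge1$, be the eigenvalues of $\tilde h_j=-\partial_y^2+U_j$ in $L^2(\R)$. Dilating a trial function by $e^\tau$ multiplies its kinetic energy by $e^{-2\tau}$ and its potential energy by at most $e^{C\tau}$. Take for $\tau$ a small multiple of $(k-j)/M$. The min-max principle, and comparison with a harmonic oscillator, give $c_1>0$ with
\begin{equation}\label{mono}
\lambda_n(k)\le e^{-c_1(k-j)/M}\lambda_n(j),\qquad\lambda_n(j)\ge c_1n\delta .
\end{equation}

{\it Step 2: Counting resonances.}
Let $0<\ve<c_1/4$. Call $j\in[M,2M]$ resonant if $|\lambda_n(j)-E|\le\ve\delta$ for some $n$. If $E\le c_1\delta/2$, no $j$ is resonant. Otherwise, by \eqref{mono}, at most $2E/(c_1\delta)$ values of $n$ occur. For each of them the resonant $j$ lie in an interval of length
\[
\frac M{c_1}\ln\frac{E+\ve\delta}{E-\ve\delta}\le\frac{C\ve\delta M}{E}.
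\]
So the resonant $j$ are covered by $O(1/\delta)$ intervals of total length at most $C\ve M$. Fix $\ve$ with $C\ve\le1/2$. The complement of these intervals in $[M,2M]$ then contains an interval $\mathcal J$ of length $cM\delta$.

{\it Step 3: Return to $h_j$.}
Since $V_j\to\infty$ at infinity, $h_j$ has discrete spectrum. Let $u$ be a normalized eigenfunction with eigenvalue $\lambda\le E+1$. Then $\|u'\|\le C$, and $\tilde u=r^{1/2}u$ solves
\[
-\tilde u''+\big(V_j-\tfrac1{4r^2}\big)\tilde u=\lambda\tilde u .
\]
Let $\chi$ be a cutoff on the scale $R$ that equals $1$ for $|r-r_j|\le\eta R/2$ and vanishes for $|r-r_j|\ge\eta R$. Where $\chi\ne1$ we have $V_j\ge cR^{2\sigma-2}$. Hence $\|\chi\tilde u\|\ge1/2$ in $L^2(dr)$ for large $M$. With $y=r-r_j$ we also have $\|(\tilde h_j-\lambda)\chi\tilde u\|\le C/R$. Thus $\lambda$ is within $C/R$ of $\operatorname{spec}\tilde h_j$. Since $\sigma>1$, we have $1/R=o(\delta)$. So $|\lambda-E|\ge\ve\delta/2$ for integers $j\in\mathcal J$.
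\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tun}(iii)]
We verify \eqref{bar} with $\delta_0=c\delta$ and $L=cM^{\kappa/\sigma}$.

{\it Case (a).}
Fix $q$ with $2-\sigma<q<\min\{p,1\}$. For large $r$, take the geometric mean of $|W_m|\le Cr^{-p}$ and of the regularity bound on $W_m$, with weights $q/p$ and $1-q/p$. Since $v\ge1$, this gives $b\le C\la r\ra^{-q}v$, provided that $a'<a(1-q/p)$ in the Gevrey case.

Let $M\le|j|\le2M$ and $R=M^{1/\sigma}$. For $r\le cR$ we have $V_j\ge cM^2/r^2\ge cR^2/r^2$. Therefore $\la r\ra^{-2q}\le CR^{-2q}(1+V_j)$ for all $r$, and \eqref{sob} gives
\[
b\le CR^{-q}(h_j+1).
\]
If $|j|$ lies in the interval $\mathcal J$ of Lemma~\ref{l:gap}, then $h_j+1\le C\delta^{-1}|h_j-E|$. As $R^{-q}/\delta=R^{2-\sigma-q}\to0$, we obtain \eqref{bar} for large $M$, with $j_*$ the midpoint of $\mathcal J$. Note that $M\delta=M^{\kappa/\sigma}$.

{\it Case (b).}
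Here $b\le Cv$ if $a'<a$. By \eqref{sob} there is $\Lambda\ge4$ such that $h_j\ge\Lambda$ implies both inequalities in \eqref{bar}, with $\delta_0=1$. By \eqref{forb}, we have $h_j\ge\Lambda$ whenever $\Leb\{V_j<2\Lambda\}\le(2\Lambda)^{-2}$. For $|j|\le2M$, the set $\{V_j<2\Lambda\}$ lies in $(0,CM^{1/\sigma})$. So by \eqref{count} there are only $O(M^{2/\sigma})$ exceptions. Their absolute values miss a subinterval of $[M,2M]$ of length $cM^{1-2/\sigma}=cM^{\kappa/\sigma}$.
\end{proof}

\section{A model with maximal spreading}\label{s:ex}

Let $\Phi=r^\sigma$ with $1<\sigma\le2$, and put $\phi=r^\sigma/\sigma$, so that $\Delta\phi=B$. With $z=x_1+ix_2$ and the usual $\partial$ and $\bar\partial$, set
\[
D=2\bar\partial+2(\bar\partial\phi),\qquad D^*=-2\partial+2(\partial\phi).
\]
Then $\HP:=H_0-B=D^*D$ and $[D,D^*]=2B$. For a function $f$ we have $[D,f]=2\bar\partial f$ and $[D^*,f]=-2\partial f$. We consider
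\[
H=\HP+U,\qquad U=-w(r)\sin\theta,\qquad w\text{ smooth},\quad0\le w\le1 .
\]
Since $B\in L^2+L^\infty$, the potential $W=-B+U$ satisfies Condition~\ref{c1}.

\begin{lemma}\label{l:drift}
Let $k\ge2$, and let $\rho$ be large in terms of $k$, $\sigma$ and $p$. Put $R=\rho^k$, $\ve=R^{-p}$ and $T=(R^\sigma-\rho^\sigma)/\ve$. There is a normalized $\vp\in C_0^\infty(\R^2\setminus\{0\})$ with $\|J^N\vp\|\le C_N\rho^{N\sigma}$ for all $N$, such that
\[
\|H\vp\|\le C\ve\rho^{-\sigma/2},\qquad\|\1(r\ge R/4)\vp(T)\|\ge3/4
\]
for every $w$ that equals $\ve$ on $[\rho/10,10R]$. The constants $C$ and $C_N$ do not depend on $k$, $\rho$ or $w$.
\end{lemma}

\begin{proof}
{\it Step 1: The initial state.}
For $\re z>0$ let $F(z)=(2\rho^{\sigma/2}z^{\sigma/2}-\rho^\sigma)/\sigma$. Then $De^{F-\phi}=0$. For $|z-\rho|\le\rho/10$,
\[
\phi-\re F=\sigma^{-1}|z^{\sigma/2}-\rho^{\sigma/2}|^2\asymp\rho^{\sigma-2}|z-\rho|^2 .
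\]
Multiply $e^{F-\phi}$ by a fixed cutoff in the variable $z/\rho$, supported in this disc and equal to $1$ for $|z-\rho|\le\rho/20$. Let $\vp$ be the normalized product. The Gaussian decay gives $\|\HP\vp\|\le Ce^{-c\rho^\sigma}$ and $\|\sin\theta\,\vp\|\le C\rho^{-\sigma/2}$, and hence the bound on $H\vp$. The bounds on $J^N\vp$ follow from $J=z\partial-\bar z\bar\partial$.

{\it Step 2: Local estimates.}
From now on constants may depend on $k$. Let $\psi=\vp(t)$ with $0\le t\le T$, and put $\ell=(\rho^\sigma+\ve t)^{1/\sigma}\in[\rho,R]$. Since $\vp$ lies in the domain of every power of $H$, the function $\psi$ is smooth in $(t,x)$ for $x\ne0$. Conservation of energy gives $\|D\psi\|+\|D^*\psi\|\le C$. On the annulus $\ell/10\le r\le10\ell$ we have
\begin{equation}\label{HP}
\HP\psi=H\psi+\ve\sin\theta\,\psi,\qquad\|H\psi\|\le C\ve\rho^{-\sigma/2}.
\end{equation}

Let $\mathcal A\subset\mathcal A'$ be annuli inside this one. Let $\eta$ be a cutoff that equals $1$ on $\mathcal A$, is supported in $\mathcal A'$, and has $|\nabla\eta|\le C/\ell$. Apply the identity $\|D^*u\|^2=\|Du\|^2+2\|B^{1/2}u\|^2$ to $u=\eta D\psi$. With \eqref{HP} we obtain
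\[
\|D^2\psi\|_{\mathcal A}+\ell^{\sigma/2-1}\|D\psi\|_{\mathcal A}\le C\big(\ve+\ell^{-1}\|D\psi\|_{\mathcal A'}\big).
\]
Each iteration gains a factor $\ell^{-\sigma/2}$ in the last term, and $\ve\ge\ell^{-kp}$. After finitely many iterations we find, for $\mathcal A=\{\ell/4\le r\le3\ell\}$,
\begin{equation}\label{loc}
\|D^2\psi\|_{\mathcal A}\le C\ve,\qquad\|D\psi\|_{\mathcal A}\le C\ve\ell^{1-\sigma/2}.
\end{equation}

{\it Step 3: An almost monotone observable.}
Choose smooth functions $\chi_1,\chi_2$ with values in $[0,1]$ as follows. The function $\chi_1$ is supported in $[1/4,3]$, equals $1$ on $[1/2,2]$, and is monotone on either side of this interval. The function $\chi_2$ is even, is supported in $[-\pi/3,\pi/3]$, equals $1$ on $[-\pi/6,\pi/6]$, and is non-increasing in $|\theta|$. Put
\[
f_0=\chi_1(r^\sigma/\ell^\sigma)\chi_2(\theta),\qquad f_1=-\frac{\partial f_0}{B},\qquad f_2=-\frac{\partial f_1}{2B}.
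\]
These functions are supported in $\mathcal A$, and $f_n=O(\ell^{n(1-\sigma)})$. Each space derivative adds a factor $\ell^{-1}$, and a time derivative adds a factor $\ve\ell^{-\sigma}$. Define
\[
Y(t)=\la\psi,f_0\psi\ra+2\re\la\psi,(f_1D+f_2D^2)\psi\ra .
\]
Then $Y=\la\psi,f_0\psi\ra+O(\rho^{1-\sigma})$, and $\la\vp,f_0\vp\ra=1$ at $t=0$.

The commutation relations give
\begin{align*}
[H,f_0]&=2D^*(\bar\partial f_0)-2(\partial f_0)D,\\
[H,f_1D]&=2D^*(\bar\partial f_1)D-2(\partial f_1)D^2-2Bf_1D-2f_1\bar\partial U,\\
[H,f_2D^2]&=-4Bf_2D^2+\mathcal R,
\end{align*}
where
\[
\mathcal R=2D^*(\bar\partial f_2)D^2-2(\partial f_2)D^3-4f_2(\bar\partial B+\bar\partial U)D-4f_2\bar\partial^2U .
\]
Note that $\la\psi,i[H,f_0]\psi\ra=2\re\la\psi,-2i(\partial f_0)D\psi\ra$. By the choice of $f_1$, this cancels the contribution of $-2Bf_1D$ to $Y'$. By the choice of $f_2$, the terms $-2(\partial f_1)D^2$ and $-4Bf_2D^2$ cancel.

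In each of the first two terms of $\la\psi,\mathcal R\psi\ra$, move one factor to the left side of the scalar product. By \eqref{loc} both terms are $O(\ve\ell^{1-2\sigma})$. The term with $\bar\partial B$ is $O(\ve\ell^{-3\sigma/2})$, again by \eqref{loc}, and $\ell^{-3\sigma/2}\le\ell^{1-2\sigma}$ because $\sigma\le2$. The terms with $U$, and those with $\partial_tf_1$ and $\partial_tf_2$, are $O(\ve\ell^{1-2\sigma})$ as well. Hence
\[
Y'=\la\psi,(\partial_tf_0+4\im(f_1\bar\partial U))\psi\ra+\la D\psi,f_3D\psi\ra+O(\ve\ell^{1-2\sigma}),
\]
where $f_3=-4\im\bar\partial f_1$.

For real $f$ and $h$ one has $4\im(\partial f\,\bar\partial h)=r^{-1}(\partial_rf\,\partial_\theta h-\partial_\theta f\,\partial_rh)$. Writing $y=r^\sigma/\ell^\sigma$, we get
\begin{align*}
\partial_tf_0+4\im(f_1\bar\partial U)&=\ve\ell^{-\sigma}\chi_1'(y)(\cos\theta-y)\chi_2(\theta)\ge0,\\
f_3&=\frac{B'}{rB^2}\,\partial_\theta f_0=-\frac{2-\sigma}{\sigma r^\sigma}\,\chi_1(y)\chi_2'(\theta).
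\end{align*}
The inequality holds because $1/2\le\cos\theta\le1$ on the support of $\chi_2$. Moreover $f_3\sin\theta\ge0$. By \eqref{HP} and \eqref{loc},
\begin{align*}
\la D\psi,f_3D\psi\ra&=\la f_3\psi,\HP\psi\ra-2\la(\bar\partial f_3)\psi,D\psi\ra\\
&=\ve\la\psi,f_3\sin\theta\,\psi\ra+O(\ve\ell^{-\sigma}\rho^{-\sigma/2}).
\end{align*}
Altogether $Y'\ge-C\ve\ell^{-\sigma}\rho^{1-\sigma}$. Since $\int_0^T\ve\ell^{-\sigma}dt=\sigma\ln(R/\rho)$, we conclude that
\[
\la\psi,f_0\psi\ra\ge1-C\rho^{1-\sigma}\ln\rho\qquad\text{at }t=T .
\]
At that time $f_0\le\1(r\ge R/4)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
Fix $g\in C_0^\infty(\R;[0,1])$ equal to $1$ near $0$. Choose $\rho_k$, $k\ge2$, growing so fast that Lemma~\ref{l:drift} applies to each of them, and denote the resulting objects by $R_k$, $T_k$ and $\vp_k$. We may require that the intervals $[\rho_k/20,20R_k]$ are disjoint, and that $c_k=\rho_k^{-\sqrt k}$ satisfies $\sum_{n>k}c_n\le c_k/4$.

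Let $w$ be smooth and supported in these intervals. On the $k$-th one let $0\le w\le R_k^{-p}$, with $w=R_k^{-p}$ on $[\rho_k/10,10R_k]$. Then $w\le C\la r\ra^{-p}$. We have $\|(1-g(H))\vp_k\|\le C\|H\vp_k\|$ with $C$ independent of $w$, so we may also assume that this norm is at most $1/4$. Thus
\[
\|\1(r\ge R_k/4)\,e^{-iT_kH}g(H)\vp_k\|\ge1/2 .
\]

Put $\vp=g(H)\sum_k\pm c_k\vp_k$. By the parallelogram law, we can choose the signs successively so that the terms up to the $k$-th contribute a vector of norm at least $c_k/2$ to $\1(r\ge R_k/4)\vp(T_k)$. The later terms contribute at most $c_k/4$. Hence
\[
X_\nu(T_k)\ge c\,R_k^{\nu-2/\sqrt k},\qquad T_k\le R_k^{\sigma+p},\qquad T_k\to\infty .
\]
Since $\sum_kc_k\rho_k^{N\sigma}<\infty$ for all $N$, Lemma~\ref{l:local} shows that $\vp$ is regular. This proves the lower bound on the upper limit. The opposite bound follows from Theorem~\ref{t:power}.
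\end{proof}

\appendix
\section{Auxiliary estimates}

Let $u,u'\in L^2(\R^+,r\,dr)$ and $0\le q\le1$. Apply the embedding $W^{1,1}(\R^2)\subset L^2(\R^2)$ to the radial function $\la r\ra^{-q}|u|^2$. Since $v\in L^2+L^\infty$, we get
\begin{equation}\label{sob}
\la u,\la r\ra^{-q}v\,u\ra\le C(\|u'\|+\|u\|)\,\|\la r\ra^{-q}u\| .
\end{equation}

We also have $r|u(r)|^2\le2\int_r^\infty|u||u'|\,s\,ds\le\|u\|^2+\|u'\|^2$. If $\Lambda\ge4$ and $S\subset\R^+$ satisfies $\Leb\{r\in S:V_j(r)<\Lambda\}\le\Lambda^{-2}$, it follows that
\begin{equation}\label{forb}
\Lambda\|\1_Su\|^2\le\la u,V_ju\ra+\tfrac14(\|u'\|^2+\|u\|^2).
\end{equation}

For fixed $r$, at most $2\sqrt\Lambda\,r+1$ integers $j$ satisfy $V_j(r)<\Lambda$. Hence
\begin{equation}\label{count}
\sum_j\Leb\{r\le\varrho:V_j(r)<\Lambda\}\le\sqrt\Lambda\,\varrho^2+\varrho .
\end{equation}

For $\mu\ge0$ and $b=\sum_m\mu(|m|)|W_m|$, Young's inequality in $\ell^2(\Z)$ at fixed $r$ gives
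\begin{equation}\label{young}
\sum_{j,k}\mu(|j-k|)\int|W_{j-k}|\,|\phi_j|\,|\psi_k|\,r\,dr\le\|b^{1/2}\phi\|\,\|b^{1/2}\psi\| .
\end{equation}

Finally, we show that smooth functions of $H$ are almost diagonal in the angular momentum. Let $P_j=\1(J=j)$.

\begin{lemma}\label{l:local}
Assume Condition~\ref{c1}. Let $0<\delta\le1$, and let $g$ be supported in a fixed compact interval, with $|g^{(n)}|\le C_n\delta^{-n}$ for all $n$. Then $g_{[m]}=\sum_jP_{j+m}g(H)P_j$ satisfies
\[
\|g_{[m]}\|\le C_N\delta^{-2}(\delta|m|)^{-N}\qquad\text{for all }m\ne0,\ N\in\N .
\]
In particular, $g(H)=\sum_mg_{[m]}$ maps each $\mathcal D(J^N)$ into itself.
\end{lemma}

\begin{proof}
Let $H_\vartheta=e^{i\vartheta J}He^{-i\vartheta J}=H_0+W(r,\theta+\vartheta)$. Each $\partial_\theta^nW$ is dominated by a multiple of $v$, and is therefore $H_0$-bounded. For non-real $z$ in a bounded set this gives
\[
\|\partial_\vartheta^N(H_\vartheta-z)^{-1}\|\le C_N|\im z|^{-N-1}.
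\]
The function $g$ has a compactly supported almost analytic extension $\tilde g$ with $|\bar\partial\tilde g|\le C_N\delta^{-N-2}|\im z|^{N+1}$. The Helffer--Sj\"ostrand formula \cite{Davies} then yields $\|\partial_\vartheta^Ng(H_\vartheta)\|\le C_N\delta^{-N-2}$. The operators $g_{[m]}$ are the Fourier coefficients of $\vartheta\mapsto g(H_\vartheta)$, so the claim follows by integrating by parts.
\end{proof}

\end{document}
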